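\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
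\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}

\title[A short proof of subconvexity for $\U_{n+1}\times\U_n$]
{A short proof of spectral aspect subconvexity for $\U_{n+1}\times\U_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F70, 22E46}

\begin{document}

\begin{abstract}
Nelson proved a subconvex bound, in the spectral aspect and away from
conductor dropping, for central $L$-values on $\U_{n+1}\times\U_n$ with
$\U_n$ anisotropic. We give a short proof of his theorem under the same
hypotheses. In the tempered case it yields
\[
 L(\pi\times\sigma,1/2)\ll C(\pi\times\sigma)^{1/4-\delta}
 \qquad\text{for every fixed}\quad \delta<\frac{1}{8n^3+20n^2+12n},
\]
which improves the original exponent. The proof uses neither a microlocal
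calculus nor asymptotics of relative characters. The local period is bounded
from below on average over a neighborhood of a centralizer, and the volume
bound is obtained by multiplying two matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Branching coefficients for unitary groups}\label{sec:setting}
Fix a quadratic extension $E/F$ of number fields, a nondegenerate hermitian
space $V$ over $E$ of dimension $n+1\geq2$, and a nondegenerate hyperplane
$W\subset V$. Put $G=\U(V)$ and $H=\U(W)$. We write $\A$ for the adeles of
$F$, $[G]=G(F)\backslash G(\A)$ and $G_\fp=G(F_\fp)$, and likewise for $H$.

Fix a finite set $S$ of places of $F$ that contains the archimedean ones. We
take it so large that integral models of $H\subset G$ provide hyperspecial
subgroups $K_\fp\subset G_\fp$ and $K_{H,\fp}=K_\fp\cap H_\fp$ for
$\fp\notin S$, and that $H(\A)=H(F)H_SK_H^S$. Here a subscript $S$ indicates
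a product over the places in $S$, and a superscript a product over the other
places. Haar measures are fixed, with $K_\fp$ and $K_{H,\fp}$ of volume one.

Consider cuspidal automorphic representations $\pi$ of $G(\A)$ and $\sigma$ of
$H(\A)$, with unitary central characters, which are tempered at the places in
$S$ and unramified at the others. Suppose that they are \emph{locally
distinguished}: $\Hom_{H_\fp}(\pi_\fp,\sigma_\fp)\neq0$ for all $\fp$. For
$\fp\in S$ and smooth vectors $v\in\pi_\fp$, $u\in\sigma_\fp$, set
\[
 \cQ_\fp(v\otimes u)=\int_{H_\fp}\langle hv,v\rangle\langle u,hu\rangle\,dh.
\]
By multiplicity one there is a number $\cL(\pi,\sigma)\geq0$, the
\emph{branching coefficient}, such that
\begin{equation}\label{eq:branching}
 \Bigl|\int_{[H]}\varphi\overline\Psi\Bigr|^2
 =\cL(\pi,\sigma)\prod_{\fp\in S}|\cQ_\fp(v_\fp\otimes u_\fp)|
\end{equation}
whenever $\varphi=\otimes v_\fp\in\pi$ and $\Psi=\otimes u_\fp\in\sigma$ are
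products of smooth unit vectors, spherical outside $S$. We use the inner
products of $L^2([G])$ and $L^2([H])$. The centers are anisotropic, so
working modulo them would only rescale $\cL(\pi,\sigma)$ by a constant.

If $\pi$ and $\sigma$ are tempered at all places, then the Ichino--Ikeda
formula for unitary groups \cite[Theorem 1.1.6.1]{BCZ} gives
\begin{equation}\label{eq:II}
 \cL(\pi,\sigma)\asymp
 \frac{L^{(S)}(\pi\times\sigma,1/2)}
      {L^{(S)}(\mathrm{Ad},\pi\boxtimes\sigma^\vee,1)},
\end{equation}
where $L(\pi\times\sigma,s)$ is the finite part of the Rankin--Selberg
$L$-function of the base changes of $\pi$ and $\sigma^\vee$, and the
superscript removes the Euler factors in $S$.

\subsection{Conductor dropping}
Single out an archimedean place $\fq$, and put $d=[F_\fq:\R]$. The
infinitesimal characters of $\pi_\fq$ and $\sigma_\fq$ are described by
complex numbers $\lambda_{\pi,1},\dots,\lambda_{\pi,n+1}$ and
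$\lambda_{\sigma,1},\dots,\lambda_{\sigma,n}$, their archimedean Satake
parameters. For a fixed $c>0$, we impose the condition
\begin{equation}\label{eq:nodrop}
 \min_{i,j}|\lambda_{\pi,i}-\lambda_{\sigma,j}|^d\geq cT,
 \qquad T=\max_{i,j}\{|\lambda_{\pi,i}|^d,|\lambda_{\sigma,j}|^d\}.
\end{equation}
For $T\geq1$ and bounded ramification away from $\fq$, it says that the
analytic conductor has the largest possible order of magnitude,
$C(\pi\times\sigma)\asymp T^{2n(n+1)}$.

\subsection{Main results}
Assume that $H$ is anisotropic, and that $G_\fp$ is compact for archimedean
$\fp\neq\fq$. Let $\mathcal F_T$ consist of the pairs $(\pi,\sigma)$ as in
\S\ref{sec:setting} for which:
\begin{enumerate}[(i)]
\item \eqref{eq:nodrop} holds, and $(\pi_\fq,\sigma_\fq)$ is
 orbit-distinguished (see \S\ref{sec:tempered});
\item at each archimedean $\fp\neq\fq$, the classes of $\pi_\fp$ and
 $\sigma_\fp$ lie in fixed finite sets;
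\item at each finite $\fp\in S$, both $\pi_\fp$ and $\sigma_\fp$ have nonzero
 vectors invariant under fixed compact open subgroups.
\end{enumerate}
These are the families of \cite[\S1.3]{N1}. At a place $\fp\notin S$ of norm
$q$ which splits in $E$, we call $\sigma$ \emph{$\vartheta$-tempered} if its
Satake parameters have absolute values in $[q^{-\vartheta},q^\vartheta]$.

\begin{theorem}\label{thm:main}
Fix $\vartheta\in[0,1/2)$. Let $T$ be large, let
$(\pi,\sigma)\in\mathcal F_T$, and assume that $\sigma$ is
$\vartheta$-tempered at the split places outside $S$. Then
\[
 \cL(\pi,\sigma)\ll T^{n(n+1)/2-\delta}
 \qquad\text{for every fixed}\quad
 \delta<\frac{1-2\vartheta}{2(A+1-2\vartheta)},\quad A=2n+2.
\]
\end{theorem}

Nelson's theorem \cite[Theorem 1.1]{N1} is the same assertion with the larger
value $A=(2(n+1)^2-n+1/2)(n+1)$, so it follows from Theorem \ref{thm:main}.

\begin{corollary}\label{cor:main}
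If in addition $\pi$ and $\sigma$ are tempered at all places, then
\[
 L(\pi\times\sigma,1/2)\ll C(\pi\times\sigma)^{1/4-\delta}
 \qquad\text{for every fixed}\quad\delta<\frac1{4n(n+1)(2n+3)}.
\]
\end{corollary}

\begin{proof}
Take $\vartheta=0$ and use \eqref{eq:II}, as in \cite{N1}. By temperedness,
the Euler factors at the finite places in $S$ are $O(1)$, and the convexity
bound for the adjoint $L$-value at $1$ is $O(T^\eps)$.
\end{proof}

For $n=1,2,3$ the denominators are $40$, $168$, $432$, in place of $128$,
$1212$, $5712$.

\subsection{Related results}
Our global framework is that of Marshall \cite{Mar} and Nelson \cite{N1}: the
period is amplified in the manner of Iwaniec--Sarnak \cite{IS}, and the
off-diagonal terms are controlled by a volume bound. The use of such a bound
is Marshall's idea, and the fact that the center of $H$ suffices for it is
Nelson's. Localized test vectors, and the interpretation of \eqref{eq:nodrop}
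as stability, come from Nelson--Venkatesh \cite{NV}. The description of
stability by cyclic vectors is found in \cite{RS} and \cite[\S14]{NV}.

The local part of \cite{N1} rests on the symbol calculus of \cite{NV}, on an
anisotropic refinement of that calculus, and on the relative character
asymptotics of \cite[\S19]{NV}. We replace all three by
\S\ref{sec:vectors}. Our definition of a localized vector resembles that of
\cite[\S14]{N2}, and Lemma \ref{lem:decay} is an archimedean form of a
$p$-adic support argument in \cite[\S2]{Mar}.

The volume bound is proved in \cite[\S\S16--17]{N1} by a reduction to the Lie
algebra and a determinantal identity. Hu and Nelson \cite{HN} proved a version
uniform in a finite place, and observed that the linear part of their argument
simplifies the one in \cite{N1}. That part shows that a failure of
transversality to first order, at an element $a$ of a centralizer, forces
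$a^2$ to be central. Our Lemma \ref{lem:transverse} can be viewed as a
finite-difference form of their computation in the central direction. It
applies directly to approximate centralizers, so no reduction is needed.

The gain in the exponent comes from using a shorter amplifier, based on a
Hecke relation exploited in \cite{HRR,Ri}, and from the standard device of
counting rational points by cosets. For general linear groups, where the
quotients are not compact, see \cite{N2} and Yang \cite{Ya}; the latter
obtains savings of order $n^{-3}$ in the $t$-aspect for tempered $\pi$.

\subsection{Proof sketch}
Suppose that $F_\fq=\R$, and ignore factors $T^\eps$. The hypotheses provide
a bounded matrix $\tau$ such that $T\tau$ lies in the coadjoint orbit of
$\pi_\fq$ and restricts to a point of the orbit of $\sigma_\fq$. The Kirillov
formula and the pigeonhole principle give approximate eigenvectors $v$ and $u$
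for the two Lie algebras, with these frequencies.

Let $J$ be the set of $g$ near $1$ that commute with $\tau$ up to an error
$T^{-1/2}$. We do not try to evaluate $\cQ_\fq(v\otimes u)$, nor to construct
a projector onto $v$. We only bound the \emph{mean} of
$|\cQ_\fq(gv\otimes u)|$ over $g\in J$ from below. This is much easier,
because averaging over $g$ confines the integral defining $\cQ_\fq$ to a
region where its integrand is close to $1$. It is also enough: as test
function we may take the complex conjugate of the period itself, regarded as a
function of $g\in J$.

After Cauchy--Schwarz, only the support of this function matters. We must then
know that if $g$ is not close to $H$ modulo the center of $G$, then few central
elements $z$ of $H$ satisfy $gz\in HJJ^{-1}$. A matrix commuting with $\tau$ is
determined by its last row, and also by its last column. For $g$ and $hgz$ both
commuting with $\tau$, this gives one formula for $hgz$ and another for its
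inverse. The product of the two formulas gives the required constraint on $z$.

\subsection{Organization}
Section \ref{sec:local} states the main local result. Sections
\ref{sec:prelim-reduction} and \ref{sec:reduction} deduce Theorem
\ref{thm:main} from it, and \S\S\ref{sec:stability}--\ref{sec:volume} prove
it. The results that we quote are the Kirillov formula and the standard bounds
for tempered representations (\S\ref{sec:tempered}), facts on $p$-adic
distinction (\S\ref{sec:aux}), and Macdonald's formula
(\S\ref{sec:amplifier}). Each is also an input to \cite{N1}. No result proved
in \cite{N1} is used.

\section{General preliminaries}

\subsection{Asymptotic notation}
A quantity is \emph{fixed} if it does not depend on $T$, $\pi$ or $\sigma$.
It may depend on the data defining the families and on the small exponents
$\kappa,\eps$ below. All implied constants are fixed, and $T$ exceeds a
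sufficiently large fixed number.

\subsection{Matrices}\label{sec:matrices}
Choose an orthogonal basis of $V$ whose last vector $e$ spans $W^\perp$. We
regard $e$ as the column vector $(0,\dots,0,1)^t$, write $e^*$ for its
transpose, and put $p=ee^*$. Thus $H$ is the upper left block of $G$, and
\[
 he=e,\qquad e^*h=e^*,\qquad [h,p]=0\qquad(h\in H).
\]
Brackets always denote $[a,b]=ab-ba$. The centers of $G$ and $H$ are $Z$ and
$Z_H$. The elements of $G(F)$ that commute with $p$ form the direct product
$Z(F)H(F)$.

A place of $E$ above $\fq$ identifies $G_\fq$ with $\GL_{n+1}(\R)$, with
$\GL_{n+1}(\CC)$, or with the unitary group of a real diagonal matrix. In all
cases $G_\fq\subseteq\GL_{n+1}(\CC)$, and $|\cdot|$ denotes the operator norm.
For $g\in G_\fq$ we put
\[
 \Delta(g)=|[g,p]|^d.
\]
Since $[g^{-1},p]=-g^{-1}[g,p]g^{-1}$, we have
\begin{equation}\label{eq:Delta}
 \Delta(h_1g^{\pm1}h_2)\asymp\Delta(g)
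\end{equation}
for $g\in G_\fq$ and $h_1,h_2\in H_\fq$ in fixed compact sets.

\subsection{Tempered representations}\label{sec:tempered}
Here, in \S\ref{sec:local} and in \S\S\ref{sec:stability}--\ref{sec:volume},
we work at $\fq$ and omit it from the notation. The real Lie algebras $\fg$
and $\fh$ have dimensions $d(n+1)^2$ and $dn^2$. We identify them with their
duals by $B(x,\xi)=\operatorname{Re}\trace(x\xi)$. Restriction to $\fh$ then
sends $\xi\in\fg$ to its upper left block $\xi_H$. We write
$\hat\phi(\xi)=\int_\fg\phi(x)e^{iB(x,\xi)}\,dx$.

The following facts hold uniformly for the tempered irreducible unitary
representations $\pi$ of $G$, and likewise for those of $H$.

\subsubsection{The Kirillov formula}
(Rossmann \cite{Ro1,Ro2}; see \cite[\S6]{NV}.) There is a nonempty finite
union $\cO_\pi\subset\fg$ of regular orbits such that
\begin{equation}\label{eq:kirillov}
 \trace\int_\fg\phi(x)j(x)^{1/2}\pi(\exp x)\,dx
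 =\int_{\cO_\pi}\hat\phi\,d\omega
\end{equation}
for smooth $\phi$ supported in a fixed neighborhood of $0$. Here $j$ is the
Jacobian of $\exp$ and $\omega$ is the symplectic measure. The orbits lie over
the infinitesimal character: the eigenvalues of $\xi\in\cO_\pi$ are the
$\lambda_{\pi,i}$ times a normalizing constant, which is the same for $G$ and
$H$. The pair $(\pi,\sigma)$ is \emph{orbit-distinguished} if
$\xi_H\in\cO_\sigma$ for some $\xi\in\cO_\pi$.

\subsubsection{Traces and matrix coefficients}
Fix a basis of $\fg$. There is a fixed integer $\ell$ such that, with $X$
running over the products of at most $\ell$ basis elements,
\begin{align}
 |\trace\pi(f)|&\ll\sum_X\|\pi(X)\pi(f)\|,\label{eq:trace}\\
 |\langle gv_1,v_2\rangle|&\ll\Xi_G(g)\,\mathcal S(v_1)\mathcal S(v_2),
 \qquad \mathcal S(v)=\sum_X\|\pi(X)v\|,\label{eq:CHH}
\end{align}
for $f\in C_c^\infty(G)$ and smooth $v_1,v_2$. Here $\Xi_G$ is the
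Harish-Chandra function. The first bound is Harish-Chandra's: each type of a
maximal compact subgroup occurs in $\pi$ at most as often as its dimension, so
a fixed negative power of $1$ plus the Laplacian of that subgroup has trace
$O(1)$ (see \cite[Ch.~X]{Kn}). The second comes from \cite{CHH}; see
\cite[Lemma A.2]{NV}. We also need the bound behind the convergence of $\cQ$
(\cite[\S2]{Ha}, \cite[(18.1)]{NV}):
\begin{equation}\label{eq:Xi}
 \int_H\Xi_G(h)\Xi_H(h)\,dh<\infty.
\end{equation}

\section{Statement of the main local result}\label{sec:local}

Let $\cZ=\{z\in Z_H:|z-1|\leq1/30\}$.

\begin{theorem}\label{thm:local}
Fix $\kappa>0$. Let $(\pi,\sigma)$ be an orbit-distinguished pair of tempered
irreducible unitary representations of $G$ and $H$ that satisfies
\eqref{eq:nodrop}, with $T$ large. There are smooth unit vectors $v\in\pi$ and
$u\in\sigma$, and a compact set $J\subseteq\{g\in G:|g-1|\leq1/30\}$, such
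that, with
\[
 m(g)=\vol\{h\in H:hg\in JJ^{-1}\},
\]
the following estimates hold.
\begin{enumerate}[(i)]
\item $\int_J|\cQ(gv\otimes u)|\,dg\gg T^{-n(n+1)/2-n^2/2-\kappa}$.
\item $m(g)\ll T^{-n^2/2+\kappa}$ for all $g\in G$.
\item $\Delta(g)\int_\cZ m(gz)\,dz\ll T^{-n^2/2-1/2+\kappa}$ for $g$ in any
 fixed compact subset of $G$.
\end{enumerate}
\end{theorem}

Part (i) is proved in \S\ref{sec:vectors}, and parts (ii) and (iii) in
\S\ref{sec:volume}.

\section{Preliminaries for the reduction}\label{sec:prel-dummy}
\label{sec:prelim-reduction}

In this section and the next, $(\pi,\sigma)$ is as in Theorem \ref{thm:main}.
For a function $f$ on a group we write $f^*(g)=\overline{f(g^{-1})}$.

\subsection{Auxiliary places}\label{sec:aux}
Let $\fp$ be finite. A \emph{tempered family} for $G_\fp\times H_\fp$ consists
of the representations $I_\chi$ parabolically induced from the twists of one
square-integrable representation of a Levi subgroup by its unitary unramified
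characters $\chi$. The $\chi$ form a compact group. We realize all $I_\chi$ on
one inner product space, on which a special maximal compact subgroup acts
independently of $\chi$. Embed $H_\fp$ diagonally, and put
$\cQ_\chi(w)=\int_{H_\fp}\langle I_\chi(h)w,w\rangle\,dh$. We use two known
facts.
\begin{enumerate}[(a)]
\item The tempered irreducible representations with a nonzero vector invariant
 under a given compact open subgroup occur as summands in finitely many
 families \cite[III.4.1, VIII.1.2]{Wa}.
\item For smooth $w$, the number $\cQ_\chi(w)$ is nonnegative and continuous in
 $\chi$. The space $\Hom_{H_\fp}(I_\chi,\CC)$ has dimension at most one. If it
 is nonzero for one $\chi$, then $\cQ_\chi\neq0$ for every $\chi$.
\end{enumerate}
Fact (b) belongs to the local Gan--Gross--Prasad theory; see
\cite[\S24.1]{NV}, together with \cite[Theorem 1 and Ch.~7]{BP} for nonsplit
$\fp$ and \cite{JPSS}, \cite[\S6]{SV} for split $\fp$. The compactness argument
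below follows \cite[\S24]{NV} and \cite[\S5.1]{N1}.

\begin{lemma}\label{lem:aux}
For $\fp\in S-\{\fq\}$ there are smooth unit vectors $v_\fp\in\pi_\fp$ and
$u_\fp\in\sigma_\fp$ with $\cQ_\fp(v_\fp\otimes u_\fp)\gg1$, and a function
$f_\fp=O(1)$, supported in a fixed compact subset of $G_\fp$, with
$\pi_\fp(f_\fp)v_\fp=v_\fp$.
\end{lemma}

\begin{proof}
If $\fp$ is archimedean, then $G_\fp$ is compact and $\sigma_\fp$ embeds in
$\pi_\fp$. Take $v_\fp=u_\fp$ in $\sigma_\fp$, and let $f_\fp$ be the central
idempotent of $\pi_\fp$. The dimensions are bounded, so Schur orthogonality
gives the claim.

Let $\fp$ be finite. By (a) we may assume that
$\pi_\fp\otimes\overline{\sigma_\fp}$ is a summand of some $I_\chi$ in a fixed
family. By (b) and compactness, there is a fixed finite set of smooth unit
vectors that contains, for each $\chi$, a vector $w$ with $\cQ_\chi(w)\gg1$.
These vectors are invariant under a fixed small compact open subgroup
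$U_G\times U_H$. By the dimension bound in (b), $\cQ_\chi$ vanishes on the
orthogonal complement of $\pi_\fp\otimes\overline{\sigma_\fp}$. We may thus
project $w$ to $\pi_\fp^{U_G}\otimes\overline{\sigma_\fp}{}^{U_H}$ without
changing $\cQ_\chi(w)$. This space has dimension $O(1)$, and $\cQ_\chi^{1/2}$
is a seminorm. Hence $\cQ_\chi\gg1$ on some member of an orthonormal basis of
pure tensors. Take $f_\fp=\vol(U_G)^{-1}1_{U_G}$.
\end{proof}

\subsection{An amplifier}\label{sec:amplifier}
Let $\fp\notin S$ be a split place of large norm $q$, with ring of integers
$\mathfrak o$ and uniformizer $\varpi$. Our basis identifies
$K_\fp\subset G_\fp$ with $\GL_{n+1}(\mathfrak o)\subset\GL_{n+1}(F_\fp)$, and
similarly for $H$. Let $v_\fp,u_\fp$ be spherical unit vectors. For $a$ in the
spherical Hecke algebra of $G_\fp$ and $z\in Z_\fp$, put
\[
 \mathcal R_z(a)=\int_{H_\fp}a(zh)\langle hu_\fp,u_\fp\rangle\,dh.
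\]

\begin{lemma}\label{lem:amplifier}
The spherical Hecke algebra of $G_\fp$ contains an element $a_\fp$ such that:
\begin{enumerate}[(i)]
\item $\pi_\fp(a_\fp)v_\fp=\lambda_\fp v_\fp$ with $\lambda_\fp\geq1/2$;
\item $\|a_\fp\|_{L^1}\ll q^n$, and $\varpi g$ and $\varpi g^{-1}$ are integral
 for $g\in\supp a_\fp$;
\item $\mathcal R_z(a_\fp),\mathcal R_z(a_\fp^*)\ll q^{-1/2+\vartheta}$ and
 $\mathcal R_z(a_\fp*a_\fp^*)\ll1$ for all $z\in Z_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an unordered $k$-tuple $\mu$ of integers, put
$s(\mu)=\frac12\sum_{i<j}|\mu_i-\mu_j|$ and $|\mu|=\sum|\mu_i|$. Let $t_\mu$ be
$q^{-s(\mu)}$ times the characteristic function of the double coset of
$\diag(\varpi^{\mu_i})$ in $\GL_k(F_\fp)$. Its Satake transform is the
Hall--Littlewood polynomial $P_\mu(x;q^{-1})$ \cite[Ch.~V, \S3]{Mac}. The
coefficients of these polynomials, and their structure constants, are
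polynomials in $q^{-1}$ that do not depend on $\fp$, and each monomial $x^\nu$
of $P_\mu$ has $|\nu|\leq|\mu|$ \cite[Ch.~III, \S\S2--3]{Mac}.

Take $\alpha=(1,0,\dots,0)$ and $\beta=(1,0,\dots,0,-1)$ in $\mathbb Z^{n+1}$.
A lattice has $1+q+\dots+q^n$ sublattices of index $q$. Two distinct lattices
have one of these in common if their relative position is $\beta$, and none
otherwise. Therefore
\[
 t_\alpha*t_\alpha^*=t_\beta+(1+q^{-1}+\dots+q^{-n})t_0.
\]
Since $\pi_\fp$ is unitary, $t_\alpha$ or $t_\beta$ has eigenvalue of modulus
at least $1/2$ on $v_\fp$. Let $a_\fp$ be that element, multiplied by the
scalar of modulus one that makes the eigenvalue positive. This gives (i) and
(ii).

For any $\mu$, the function $h\mapsto t_\mu(zh)$ on $H_\fp$ vanishes unless
subtracting the valuation of $z$ from each entry of $\mu$ gives a tuple
$(\nu,0)$ with $\nu\in\mathbb Z^n$. In that case it equals
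$q^{-|\nu|/2}t_\nu$, because $s(\mu)=s(\nu)+|\nu|/2$. For bounded $\mu$,
the $\vartheta$-temperedness of $\sigma_\fp$ now gives
\[
 \mathcal R_z(t_\mu)\ll q^{-(1/2-\vartheta)|\nu|}\leq1.
\]
If $\mu$ is $\pm\alpha$ or $\beta$, then $\nu\neq0$. Finally, $a_\fp*a_\fp^*$
is a combination of $O(1)$ elements $t_\mu$, with bounded $\mu$ and bounded
coefficients. This proves (iii).
\end{proof}

\subsection{Pretrace inequality}
Let $f$ be bounded, measurable and compactly supported on $G(\A)$, and let
$\varphi\in\pi$ and $\Psi\in\sigma$ be smooth unit vectors. Unfolding gives
\[
 \int_{[H]}\pi(f)\varphi\cdot\overline\Psi=\int_{[G]}\varphi\,\Theta,
 \qquad
 \Theta(g)=\int_{[H]}\overline{\Psi(x)}\sum_{\gamma\in G(F)}f(x^{-1}\gamma g)\,dx.
\]
As $[H]$ is compact, $\Theta$ is bounded and compactly supported. We apply
Cauchy--Schwarz and unfold $\|\Theta\|^2$ to obtain the usual inequality
\begin{equation}\label{eq:pretrace}
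 \Bigl|\int_{[H]}\pi(f)\varphi\cdot\overline\Psi\Bigr|^2
 \leq\int_{[H]}\int_{[H]}\overline{\Psi(x)}\Psi(y)
 \sum_{\gamma\in G(F)}(f*f^*)(x^{-1}\gamma y)\,dx\,dy.
\end{equation}

\section{Reduction to the main local result}\label{sec:reduction}

We now deduce Theorem \ref{thm:main} from Theorem \ref{thm:local}.

\subsection{Vectors and test function}
Let $\varphi\in\pi$ and $\Psi\in\sigma$ be the unit vectors whose components
are given by Theorem \ref{thm:local} at $\fq$, are given by Lemma \ref{lem:aux}
on $S-\{\fq\}$, and are spherical elsewhere. Put
\[
 P(g)=\int_{[H]}\varphi(xg)\overline{\Psi(x)}\,dx\quad(g\in G_\fq),
 \qquad \|P\|^2=\int_J|P(g)|^2\,dg.
\]
By \eqref{eq:branching} and Theorem \ref{thm:local}(i),
\begin{equation}\label{eq:LP}
 \cL(\pi,\sigma)\ll T^{n(n+1)/2+n^2/2+\kappa}\|P\|^2.
\end{equation}
We may assume that $\|P\|\neq0$. Define
\[
 f_\fq=1_J\overline P/\|P\|.
\]
Then $\int f_\fq P=\|P\|$. Since $\|f_\fq\|_{L^2}=1$, we also have
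$|f_\fq*f_\fq^*|\leq1_{JJ^{-1}}$.

Let $L$ be a fixed positive power of $T$, and let $\PP$ be the set of split
primes with norm in $[L,2L]$, so that $|\PP|\asymp L/\log L$. Regard
$a=\sum_{\fp\in\PP}a_\fp$ as an element of the spherical Hecke algebra of
$G(\A^S)$, and put $f=(\otimes_{\fp\in S}f_\fp)\otimes a$. The left side of
\eqref{eq:pretrace} is $(\sum\lambda_\fp)^2\|P\|^2$. Hence
\begin{equation}\label{eq:ME}
 |\PP|^2\|P\|^2\ll|\mathcal M|+|\mathcal E|,
\end{equation}
where $\mathcal M$ is the contribution of $\gamma\in Z(F)H(F)$ to the right
side of \eqref{eq:pretrace}, and $\mathcal E$ is that of the other $\gamma$.

\subsection{Main term estimates}
Expand $f*f^*$ as a sum of factorizable functions $k$, one for each term
$a_{\fp_1}*a_{\fp_2}^*$ of $a*a^*$. The contribution of $k$ to $\mathcal M$
unfolds to
\[
 \sum_{z\in Z(F)}\int_{H(\A)}k(zh)\langle h\Psi,\Psi\rangle\,dh.
\]
The lower right entry of $(zh)^{\pm1}$ is $z^{\pm1}$. So if $k(zh)\neq0$, then
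$z$ has valuation between $-2$ and $2$ at $\fp_1$ and $\fp_2$, is a unit at the
other places outside $S$, and lies in a fixed compact subset of $Z_S$. Such $z$
lie in $O(1)$ translates of a fixed compact subset of $Z(\A)$, so the sum has
$O(1)$ nonzero terms.

Each term is a product of local integrals. The one at $\fq$ is at most
$m(z)\ll T^{-n^2/2+\kappa}$ in absolute value, and those at the other places of
$S$ are $O(1)$. Lemma \ref{lem:amplifier}(iii) bounds those at $\fp_1$ and
$\fp_2$, and the remaining ones have modulus at most $1$. Treating
$\fp_1=\fp_2$ and $\fp_1\neq\fp_2$ separately, we find
\begin{equation}\label{eq:M}
 \mathcal M\ll T^{-n^2/2+\kappa}\bigl(|\PP|+|\PP|^2L^{-(1-2\vartheta)}\bigr).
\end{equation}

\subsection{Error term estimates}
Fix a compact product set $\cD\subseteq H_S$ with $H(\A)=H(F)\cD K_H^S$, and
write $k^S=a*a^*$. There is a fixed compact set $\Omega\subseteq G_S$ such that
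\begin{gather*}
 \mathcal E\ll\sum_\gamma|k^S(\gamma)|\,I(\gamma),\\
 I(\gamma)=\int_\cD\int_\cD\bigl(|\Psi(x)|^2+|\Psi(y)|^2\bigr)
 1_{JJ^{-1}}(x_\fq^{-1}\gamma y_\fq)\,dx\,dy,
\end{gather*}
where $\gamma$ runs over the elements of $G(F)-Z(F)H(F)$ with
$\gamma_S\in\Omega$ and $k^S(\gamma)\neq0$.

\subsubsection{Counting}
Two such $\gamma$ in the same coset $gK^S$ differ by an element of the fixed
finite set $G(F)\cap(\Omega^{-1}\Omega\times K^S)$. Therefore
\begin{equation}\label{eq:count}
 \sum_\gamma|k^S(\gamma)|\ll\|k^S\|_{L^1}\leq\|a\|_{L^1}^2\ll|\PP|^2L^{2n}.
\end{equation}

\subsubsection{Distance to $ZH$}
As $\gamma$ does not commute with $p$, it has a nonzero off-diagonal entry
$b\in E$ in its last row or column. We apply the product formula to $b$.
Recall that at a split place, the two images of $\gamma$ are inverse transposes
of each other, up to conjugation by the fixed diagonal Gram matrix of $V$.

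Choose $\fp_1,\fp_2$ with $\gamma\in\supp(a_{\fp_1}*a_{\fp_2}^*)$. By Lemma
\ref{lem:amplifier}(ii), the product of the normalized absolute values of $b$
at the places of $E$ above $\{\fp_1,\fp_2\}$ is at most $(2L)^4$. The places
above $\fq$ have total degree $2d$, so by \eqref{eq:Delta} they contribute
$O(\Delta(\gamma)^2)$. All other places together contribute $O(1)$. Thus
\begin{equation}\label{eq:distance}
 \Delta(\gamma)\gg L^{-2}.
\end{equation}

\subsubsection{Bounds for $I(\gamma)$}
The set $JJ^{-1}$ is symmetric. Integrating out the variable on which $\Psi$
does not depend, we get
\[
 I(\gamma)\ll\sum_\pm\int_\cD|\Psi(y)|^2m(\gamma^{\pm1}y_\fq)\,dy.
\]
The function $|\Psi|$ is invariant under the center of $H_\fq$. We may
therefore substitute $yz$ for $y$, with $z\in\cZ$, enlarge the domain to
$\cD\cZ^{-1}$, and average over $z$. By Theorem \ref{thm:local}(iii),
\eqref{eq:Delta} and \eqref{eq:distance},
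\[
 I(\gamma)\ll\sum_\pm\int_{\cD\cZ^{-1}}|\Psi(y)|^2
 \int_\cZ m(\gamma^{\pm1}y_\fq z)\,dz\,dy\ll T^{-n^2/2-1/2+\kappa}L^2,
\]
since the integral of $|\Psi|^2$ over a fixed compact set is $O(1)$. Together
with \eqref{eq:count}, this gives
\begin{equation}\label{eq:E}
 \mathcal E\ll T^{-n^2/2-1/2+\kappa}|\PP|^2L^{2n+2}.
\end{equation}

\subsection{Optimization}
From \eqref{eq:LP}, \eqref{eq:ME}, \eqref{eq:M} and \eqref{eq:E} we obtain,
with $A=2n+2$,
\[
 \cL(\pi,\sigma)\ll T^{n(n+1)/2+3\kappa}
 \bigl(L^{-(1-2\vartheta)}+T^{-1/2}L^A\bigr).
\]
Theorem \ref{thm:main} follows on taking $L=T^{1/(2(A+1-2\vartheta))}$ and
$\kappa$ small. The rest of the paper proves Theorem \ref{thm:local}.

\section{Stability}\label{sec:stability}

We return to the setting of Theorem \ref{thm:local}, and put $\hbar=T^{-1/d}$.
The next lemma is the only place where \eqref{eq:nodrop} is used.

\begin{lemma}\label{lem:stable}
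There is $\tau\in\hbar\cO_\pi$ with $\tau_H\in\hbar\cO_\sigma$ such that $\tau$
and $\tau_H$ lie in fixed compact sets of regular elements of $\fg$ and $\fh$,
and such that every complex matrix $X$ of size $n+1$ satisfies
\begin{equation}\label{eq:stable}
 |X|\ll|Xe|+|[X,\tau]|,\qquad |X|\ll|e^*X|+|[X,\tau]|.
\end{equation}
\end{lemma}

\begin{proof}
Orbit-distinction provides $\tau\in\hbar\cO_\pi$ with
$\tau_H\in\hbar\cO_\sigma$, and we are free to conjugate it by $H$. By
\eqref{eq:nodrop}, the characteristic polynomials $(P_G,P_H)$ of $\tau$ and of
the $n\times n$ matrix $\tau_H$ lie in a fixed compact set of coprime pairs.
Put $c_j=e^*\tau^je$. Cramer's rule gives
\[
 \sum_{j\geq0}c_jt^{-j-1}=e^*(t-\tau)^{-1}e=P_H(t)/P_G(t),
\]
so the matrix $M=(c_{i+j})_{0\leq i,j\leq n}$ is a continuous function of
$(P_G,P_H)$. It is invertible for every coprime pair. Indeed, a vector in its
kernel is a polynomial $b$ of degree at most $n$ for which $bP_H/P_G$ is a
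polynomial plus $O(t^{-n-2})$. As $\deg P_G=n+1$, this forces $P_G\mid bP_H$,
whence $b=0$. By compactness, $M$ and $M^{-1}$ are $O(1)$.

Let $C$ be the matrix with columns $\tau^je$, and $R$ the matrix with rows
$e^*\tau^j$, for $0\leq j\leq n$. Then $RC=M$, and
\[
 C=\begin{pmatrix}0&U\\1&*\end{pmatrix},\qquad
 R=\begin{pmatrix}0&1\\U'&*\end{pmatrix},\qquad
 U'U=(c_{i+j}-c_ic_j)_{1\leq i,j\leq n}=O(1),
\]
where $U,U'$ are invertible of size $n$ and the starred entries are
$c_1,\dots,c_n$. Conjugating $\tau$ by $h\in H$ replaces $(U,U')$ by
$(hU,U'h^{-1})$. We claim that some $h$ makes both matrices $O(1)$.

If $H$ is a general linear group, take $h=U^{-1}$. Otherwise $H$ is the unitary
group of a fixed real diagonal matrix $\Phi$. As $\tau$ is skew-adjoint, we
have $U'=DU^\dagger\Phi$ for a fixed invertible diagonal matrix $D$, where
$\dagger$ is the conjugate transpose. Thus $U^\dagger\Phi U$ is a bounded
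hermitian matrix with the same signature as $\Phi$. By the spectral theorem it
equals $U_0^\dagger\Phi U_0$ for some $U_0=O(1)$. Then $h=U_0U^{-1}$ lies in
$H$, and it replaces $(U,U')$ by $(U_0,DU_0^\dagger\Phi)$. This proves the
claim.

Now $C$, $R$, $C^{-1}=M^{-1}R$ and $R^{-1}=CM^{-1}$ are $O(1)$. So is $\tau$,
because $C^{-1}\tau C$ is the companion matrix of $P_G$. The bounds for $\tau$
and $C^{-1}$ define a fixed compact set. On this set $e$ is cyclic for $\tau$,
and the first column of $U$ is cyclic for $\tau_H$, since the columns satisfy
$U_{j+1}=\tau_HU_j+c_jU_1$. Hence $\tau$ and $\tau_H$ are regular. Finally,
$X\tau^je=\tau^jXe+[X,\tau^j]e$ gives $|XC|\ll|Xe|+|[X,\tau]|$. This is the
first bound in \eqref{eq:stable}, and the second follows in the same way from
$RX$.
\end{proof}

We keep this $\tau$ from now on. Fix $\eps>0$, small in terms of $\kappa$ and
$n$, and define
\begin{gather*}
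 \rho=\hbar^{1/2-\eps},\qquad r=\hbar^{1/2-2\eps},\\
 J=\{g\in G:|g-1|\leq1/30,\ |[g,\tau]|\leq r\}.
\end{gather*}

\section{Construction of test vectors}\label{sec:vectors}

\subsection{Localized vectors}
For $x\in\fg$, consider the skew-symmetric operator
\[
 Y(x)=\hbar\,\pi(x)-iB(x,\tau)
\]
on the smooth vectors of $\pi$. Fix an integer $N$, large in terms of $\eps$,
$\ell$ and $n$.

\begin{definition}
Let $0<s\leq1$. A smooth unit vector $v\in\pi$ is \emph{localized at scale $s$}
if $\|Y(x_1)\cdots Y(x_k)v\|\ll s^k$ whenever $k\leq N$ and all $|x_i|\leq1$.
The same definition applies to $\sigma$, with $\fh$ and $\tau_H$ in place of
$\fg$ and $\tau$.
\end{definition}

For such $v$, differentiation along a one-parameter subgroup gives
\begin{equation}\label{eq:eigen}
 \|\pi(\exp x)v-e^{iB(x,\tau)/\hbar}v\|\leq\hbar^{-1}\|Y(x)v\|\ll|x|s/\hbar.
\end{equation}
For $g\in G$ and $x'=g^{-1}xg$, we have
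\begin{equation}\label{eq:commute}
 Y(x)\pi(g)-\pi(g)Y(x')=iB(x'-x,\tau)\,\pi(g),
\end{equation}
and $B(x'-x,\tau)=B(x,[g,\tau]g^{-1})$. Consequently:
\begin{equation}\label{eq:translate}
 \parbox{0.8\textwidth}{if $v$ is localized at scale $s$, and $g^{\pm1}=O(1)$
 and $[g,\tau]=O(s)$, then $gv$ is localized at scale $s$.}
\end{equation}

Fix $w\in C_c^\infty(\fg)$, supported in a sufficiently small neighborhood of
$0$, with $w\geq0$, $\hat w\geq0$ and $\int w=1$. The autocorrelation of a
nonnegative bump function will do.

\subsection{Existence}

\begin{lemma}\label{lem:exist}
Both $\pi$ and $\sigma$ contain a vector localized at scale $\rho$.
\end{lemma}

\begin{proof}
We treat $\pi$; the proof for $\sigma$ is the same. For
$\phi\in C_c^\infty(\fg)$ put
\[
 \mathcal A(\phi)=\int_\fg\phi(x)e^{-iB(x,\tau)/\sqrt\hbar}\,
 \pi(\exp\sqrt\hbar x)\,dx,
\]
so that $\|\mathcal A(\phi)\|\leq\|\phi\|_{L^1}$. Let
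$\mathcal A=\mathcal A(\phi_0)$, where $\phi_0(x)=w(x)j(\sqrt\hbar x)^{1/2}$.
For a word $I=(x_1,\dots,x_k)$ in the basis of $\fg$, write $|I|=k$ and
$Y_I=Y(x_1)\cdots Y(x_k)$.

\emph{An upper bound.} In exponential coordinates, the right-invariant vector
field attached to a basis element $y$ is a smooth map $b_y$ from a neighborhood
of $0$ to $\fg$, with $b_y(0)=y$. Put $b(x)=b_y(\sqrt\hbar x)$. Integration by
parts gives
\[
 Y(y)\mathcal A(\phi)=\sqrt\hbar\,\mathcal A(\phi'),\qquad
 \phi'=-\operatorname{div}(\phi b)+i\hbar^{-1/2}B(b-y,\tau)\phi.
\]
On $\supp w$, the map $\hbar^{-1/2}(b-y)$ and each of its derivatives are
$O(1)$. So if $\phi$ is supported there and each of its derivatives is $O(1)$,
then the same holds for $\phi'$. By induction,
\begin{equation}\label{eq:upper}
 \|Y_I\mathcal A\|\ll\hbar^{|I|/2}\qquad\text{for each fixed $I$}.
\end{equation}

\emph{A lower bound.} By \eqref{eq:kirillov},
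\[
 \trace\mathcal A=\int_{\cO_\pi}
 \hat w\Bigl(\frac{\hbar\xi-\tau}{\sqrt\hbar}\Bigr)\,d\omega(\xi).
\]
The regular orbits, of dimension $2\nu$ say, foliate the regular set, and
$\omega$ is a smooth positive density along the leaves. As $\tau$ lies in a
fixed compact set of regular elements, the part of its orbit within a small
distance $s$ of $\tau$ has measure $\gg s^{2\nu}$. Dilation by $\hbar^{-1}$
multiplies measures by $\hbar^{-\nu}$. Take for $s$ a small fixed multiple of
$\sqrt\hbar$. Since $\hat w\geq0$ and $\hat w(0)=1$, we get
$\trace\mathcal A\gg1$. Now \eqref{eq:trace} and
$\pi(x)=\hbar^{-1}(Y(x)+iB(x,\tau))$ show that
\begin{equation}\label{eq:lower}
 \|Y_I\mathcal A\|\gg\hbar^\ell\qquad\text{for some $I$ with $|I|\leq\ell$}.
\end{equation}

\emph{The pigeonhole principle.} Among the words of length at most
$N+\ell/\eps+1$, choose $I$ maximizing $\rho^{-|I|}\|Y_I\mathcal A\|$. The
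maximum is $\gg\hbar^\ell$ by \eqref{eq:lower}, and is $\ll\hbar^{\eps|I|}$ by
\eqref{eq:upper}. Since $\hbar$ is small, $|I|\leq\ell/\eps+1$. Maximality
therefore gives
\[
 \|Y_{I'}Y_I\mathcal A\|\leq\rho^{|I'|}\|Y_I\mathcal A\|\qquad(|I'|\leq N).
\]
Choose a unit vector $v_0$ with
$\|Y_I\mathcal Av_0\|\geq\frac12\|Y_I\mathcal A\|$, and let $v$ be the unit
vector in the direction of $Y_I\mathcal Av_0$. It is smooth, and
$\|Y_{I'}v\|\leq2\rho^{|I'|}$ for $|I'|\leq N$.
\end{proof}

\subsection{Decay of matrix coefficients along $H$}

\begin{lemma}\label{lem:decay}
If $v\in\pi$ is localized at scale $s$, then for $1\neq h\in H$,
\[
 \langle hv,v\rangle\ll\hbar^{-2\ell}\,\Xi_G(h)
 \Bigl(\frac{s}{\min(1,|h-1|)}\Bigr)^{N-\ell}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\{(x,h^{-1}xh):x\in\fg\}\subset\fg\oplus\fg$. For
$(\xi,\xi')\in\Gamma$ we have $[h,\tau]=h(\tau-\xi')+(\xi-\tau)h$. Since
$(h-1)e=0$, \eqref{eq:stable} gives
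\[
 |h-1|\ll|h|\,(|\xi-\tau|+|\xi'-\tau|).
\]
Thus the distance from $(\tau,\tau)$ to $\Gamma$ is $\gg\min(1,|h-1|)$. The
subspace $\Gamma$ is its own annihilator for the fixed nondegenerate pairing
$B(x',\xi')-B(x,\xi)$ on $\fg\oplus\fg$. By duality there is
$(x,x')\in\Gamma$ with
\[
 |x|,|x'|\leq1,\qquad \eta:=B(x'-x,\tau),\quad|\eta|\gg\min(1,|h-1|).
\]
Put $k=N-\ell$. Iterating \eqref{eq:commute}, we obtain
\[
 (i\eta)^k\pi(h)=\sum_{j=0}^k(-1)^j\binom kjY(x)^{k-j}\pi(h)Y(x')^j.
\]
Hence $|\eta|^k|\langle hv,v\rangle|\ll
\sum_j|\langle hY(x')^jv,Y(x)^{k-j}v\rangle|$. For $j\leq k$, localization gives
$\mathcal S(Y(x)^jv)\ll\hbar^{-\ell}s^j$, and likewise for $x'$. The lemma now
follows from \eqref{eq:CHH}.
\end{proof}

\subsection{The averaged local period}

\begin{lemma}\label{lem:average}
Let $v\in\pi$ and $u\in\sigma$ be localized at scale $\rho$, and put
$D=\dim\fh=dn^2$. Then
\[
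 \Bigl|\int_\fg w(y)\,\cQ(\exp(ry)v\otimes u)\,dy\Bigr|\gg(\hbar/r)^D.
\]
\end{lemma}

\begin{proof}
For $y\in\supp w$, the vector $v_y=\exp(ry)v$ is localized at scale $r$, by
\eqref{eq:translate}. Put $r_1=\hbar^{-\eps}r=\hbar^{1/2-3\eps}$. In the
integral defining $\cQ(v_y\otimes u)$, the elements $h$ that are not of the
form $\exp x$ with $x\in\fh$ and $|x|\leq r_1$ satisfy $|h-1|\gg r_1$. By Lemma
\ref{lem:decay}, \eqref{eq:CHH} for $u$, and \eqref{eq:Xi}, they contribute
$O(\hbar^{-4\ell+\eps(N-\ell)})$. This is $O(\hbar^D)$, as $N$ is large.

For $|x|\leq r_1$, Taylor expansion of the group commutator gives
\[
 \exp(-ry)\exp(x)\exp(ry)=\exp(x)\exp(x_1),\qquad x_1=r[x,y]+O(r_1^3).
\]
We apply \eqref{eq:eigen} to $x_1=O(r_1^2)$. Since
$B([x,y],\tau)=B(y,[\tau,x])$ and $r_1^3/\hbar=\hbar^{1/2-9\eps}$, we get
\[
 \langle\exp(x)v_y,v_y\rangle
 =e^{irB(y,[\tau,x])/\hbar}\langle\exp(x)v,v\rangle+O(\hbar^{1/2-9\eps}).
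\]
Next we apply \eqref{eq:eigen} to $x$, for both $v$ and $u$. The phases cancel,
because $B(x,\tau)=B(x,\tau_H)$. Thus
\[
 \langle\exp(x)v,v\rangle\langle u,\exp(x)u\rangle=1+O(|x|\rho/\hbar).
\]
With a suitable normalization of $dx$, the Haar measure on $H$ is
$(1+O(|x|))\,dx$. Integrating first over $y$, we find that the integral in the
lemma equals
\[
 \int_{\substack{x\in\fh\\|x|\leq r_1}}
 \hat w\Bigl(\frac r\hbar[\tau,x]\Bigr)\bigl(1+O(|x|\rho/\hbar)\bigr)\,dx
 +O\bigl(r_1^D\hbar^{1/2-9\eps}+\hbar^D\bigr).
\]
For small $\eps$, the last error term is $o((\hbar/r)^D)$. After rescaling $x$
by $\hbar/r$, the first term becomes
\[
 (\hbar/r)^D\int_{\substack{x\in\fh\\|x|\leq\hbar^{-5\eps}}}
 \hat w([\tau,x])\bigl(1+O(\hbar^\eps|x|)\bigr)\,dx.
\]
Elements $x\in\fh$ annihilate $e$, so $|[\tau,x]|\asymp|x|$ by
\eqref{eq:stable}. As $\hat w$ is a Schwartz function, the $O$-term contributes
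$O(\hbar^\eps)$ to the integral. As $\hat w\geq0$ and $\hat w(0)=1$, the rest
of the integral is $\gg1$.
\end{proof}

\subsection{Proof of part (i) of Theorem \ref{thm:local}}
Take $v$ and $u$ from Lemma \ref{lem:exist}, and let
\[
 J_0=\{g\in G:|g-1|\leq1/60,\ |[g,\tau]|\leq\rho\}.
\]
For a small fixed $c_0>0$, this set contains $\exp x$ whenever $|x|\leq c_0$
and $|[x,\tau]|\leq c_0\rho$. The linear map $x\mapsto[x,\tau]$ on $\fg$ has
norm $O(1)$ and rank $dn(n+1)$. Hence
\[
 \vol(J_0)\gg\rho^{dn(n+1)}\geq T^{-n(n+1)/2}.
\]
Since $w$ has small support and $\rho=o(r)$, we have $\exp(ry)J_0\subseteq J$
for $y\in\supp w$. For $g\in J_0$, the vector $gv$ is localized at scale $\rho$
by \eqref{eq:translate}, so Lemma \ref{lem:average} applies to it, uniformly in
$g$. Therefore
\begin{align*}
 \int_J|\cQ(gv\otimes u)|\,dg
 &\geq\int_{J_0}\int_\fg w(y)\,|\cQ(\exp(ry)gv\otimes u)|\,dy\,dg\\
 &\gg\vol(J_0)\,(\hbar/r)^{dn^2}
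 \gg T^{-n(n+1)/2-n^2/2-2\eps n^2}.
\end{align*}
This proves part (i).\qed

\section{Volume bounds}\label{sec:volume}

Every $g\in JJ^{-1}$ satisfies
\begin{equation}\label{eq:JJ}
 |g-1|\leq1/10,\qquad [g^{\pm1},\tau]=O(r).
\end{equation}

\subsection{Proof of part (ii) of Theorem \ref{thm:local}}
Suppose that $h_0g$ and $h_1g$ lie in $JJ^{-1}$, with $h_0,h_1\in H$. Then
$h=h_1h_0^{-1}$ is a quotient of two elements of $JJ^{-1}$, so
$[h,\tau]=O(r)$. Applying \eqref{eq:stable} to $h-1$ gives $|h-1|\ll r$. The
set defining $m(g)$ thus lies in a translate of a ball of radius $O(r)$, and
\begin{equation}\label{eq:m}
 m(g)\ll r^{dn^2}=T^{-n^2/2+2\eps n^2}.
\end{equation}
This proves part (ii).\qed

\subsection{Transversality}

\begin{lemma}\label{lem:transverse}
Let $z=\diag(t,\dots,t,1)\in Z_H$ with $|t-1|\leq1/10$, and let $h\in H$. If
$g$ and $hgz$ both lie in $JJ^{-1}$, then $|t-1|\cdot|[g,p]|\ll r$.
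\end{lemma}

\begin{proof}
Put $g_1=hgz$, $\alpha=e^*ge$ and $\beta=e^*g^{-1}e$. From
$z^{\pm1}=t^{\pm1}+(1-t^{\pm1})p$, $e^*h=e^*$ and $he=e$, we compute
\[
 e^*g_1=e^*\bigl(tg+(1-t)\alpha\bigr),\qquad
 g_1^{-1}e=\bigl(t^{-1}g^{-1}+(1-t^{-1})\beta\bigr)e.
\]
By \eqref{eq:JJ}, the matrices on both sides of these identities commute with
$\tau$ up to $O(r)$. So \eqref{eq:stable} allows us to cancel $e^*$ and $e$:
\[
 g_1=tg+(1-t)\alpha+O(r),\qquad
 g_1^{-1}=t^{-1}g^{-1}+(1-t^{-1})\beta+O(r).
\]
Multiplying these, we see that $(t-1)(\beta g-t^{-1}\alpha g^{-1})$ is within
$O(r)$ of a scalar matrix. Take the commutator with $p$, and write $X=[g,p]$.
The result is
\[
 (t-1)\bigl(\beta X+t^{-1}\alpha\,g^{-1}Xg^{-1}\bigr)=O(r).
\]
Each of $\alpha$, $\beta$, $t^{-1}$ and $g^{-1}$ is within $1/9$ of $1$. The
second factor on the left therefore differs from $2X$ by at most
$(1/9+(10/9)^4-1)|X|\leq|X|$, and so has norm at least $|X|$.
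\end{proof}

\subsection{Proof of part (iii) of Theorem \ref{thm:local}}
Let $g$ lie in a fixed compact set, with $[g,p]\neq0$. Suppose that
$m(gz_0)$ and $m(gz_1)$ are nonzero, where $z_0,z_1\in\cZ$. Choose
$h_0,h_1\in H$ with $g_i=h_igz_i\in JJ^{-1}$. Then
$g_1=(h_1h_0^{-1})g_0(z_0^{-1}z_1)$, and Lemma \ref{lem:transverse} gives
\[
 |z_1-z_0|\cdot|[g_0,p]|\ll r.
\]
The element $h_0=g_0z_0^{-1}g^{-1}$ lies in a fixed compact set, so
$|[g_0,p]|\asymp|[g,p]|$ by \eqref{eq:Delta}. Thus the set of $z\in\cZ$ with
$m(gz)\neq0$ has diameter $O(r/|[g,p]|)$. Since $Z_H$ has real dimension $d$,
this set has measure $O(r^d/\Delta(g))$. With \eqref{eq:m}, we conclude that
\[
 \Delta(g)\int_\cZ m(gz)\,dz\ll r^{d(n^2+1)}=T^{-n^2/2-1/2+2\eps(n^2+1)}.
\]
This completes the proof of Theorem \ref{thm:local}, and hence of Theorem
\ref{thm:main}.\qed

\end{document}
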